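\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Phase retrieval for wavelet transforms\\ beyond Cauchy wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a function is determined, up to a global phase, by the modulus of its wavelet transform at the discrete scales $a^j$. Mallat and Waldspurger proved this for Cauchy wavelets and functions without negative frequencies, and expected it to hold for much more general wavelets.

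We prove it for every $a>1$ and every wavelet whose Fourier transform has a non-degenerate expansion at zero and a regular decay at infinity. This includes the Morlet and gammatone wavelets. We also treat all Morse wavelets with an integer exponent. The signals are not assumed to be band-limited or smooth: we show that equality of the moduli is an elliptic system, which forces smoothness on some interval. In addition, the Morlet wavelet determines every real signal up to its sign, and a generic wavelet determines every complex signal up to a global phase.

Finally, we give limits to these results. Uniqueness can fail when the spectrum of the wavelet is truncated. For Cauchy wavelets, it fails on every hyperbolic lattice, however dense.
\end{abstract}

\section{Introduction}

In phase retrieval, a vector is observed through linear measurements whose phases have been discarded. The first question is whether the remaining data identify the vector, up to multiplication by a constant of modulus one.

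We study this question for the wavelet transform. Given a wavelet $\psi$ and a dilation factor $a>1$, set $\hat\psi_j(\omega)=\hat\psi(a^j\omega)$. The problem is to decide whether
\[
\big(|f\star\psi_j|=|g\star\psi_j|\ \text{ for all }j\in\Z\big)\quad\Longrightarrow\quad f=e^{i\phi}g\ \text{ for some }\phi\in\R .
\]
These moduli form the scalogram, a standard representation of audio signals.

Mallat and Waldspurger \cite{MW} gave a positive answer for the Cauchy wavelets $\hat\psi(\omega)=\omega^pe^{-\omega}1_{\omega>0}$ and all signals without negative frequencies. In that case, the $f\star\psi_j$ are restrictions of a single holomorphic function, and two scales suffice. They expected uniqueness to hold far more generally, and Waldspurger \cite{W} conjectured that the problem is well-posed for generic wavelets.

\medskip
The theorem on holomorphic functions behind \cite{MW} has been extended in \cite{Pe,CP}. For other explicit wavelets, the known results restrict the signals or add measurements. Alaifari, Daubechies, Grohs and Thakur \cite{ADGT} consider real signals with exponential decay and real band-limited wavelets. Alaifari, Bartolucci and Wellershoff treat real band-limited signals, for wavelets with finitely many vanishing moments \cite{ABW1}, and all real signals, with three wavelets of Poisson type \cite{ABW2}. Liu, Ning, Wu and Zhang \cite{LNWZ} recover band-limited signals by using the Morlet wavelet together with a second wavelet.

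Very recently, F\"uhr \cite{F} proved that there exist wavelets which determine every complex signal, in any dimension. His result concerns the continuous transform, in which all dilations are available. To our knowledge, the problem of \cite{MW}, with one wavelet and discrete scales, has remained open for the Morlet wavelet as well as for generic wavelets.

\subsection{Outline and results}

In section \ref{s:main}, we prove our main result. The precise hypotheses are in paragraph \ref{ss:class}.

\begin{thm*}
Assume that $\hat\psi(\omega)=\omega^p(1+c\,\omega+\dots)$ when $\omega\to0^+$, with $p>0$ and $\Re c\neq0$, and that $\hat\psi$ decays regularly at $+\infty$, like $\omega^{-q}$ or like $e^{-\omega^\gamma}$. Let $a>1$ and $j_0\in\Z$. If $f,g\in L^2(\R)$ have no negative frequencies and $|f\star\psi_j|=|g\star\psi_j|$ for all $j\le j_0$, then
\[
f=e^{i\phi}g\quad\text{for some }\phi\in\R .
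\]
\end{thm*}

The Cauchy, Morlet and gammatone wavelets all satisfy these hypotheses. The continuity of the reconstruction operator follows.

In section \ref{s:morse}, we obtain the same conclusion for the Morse wavelets $\omega^pe^{-\omega^\gamma}$, $\gamma=2,3,\dots$, although $c=0$ for them.

In section \ref{s:negative}, we allow negative frequencies. The Morlet wavelet determines every real $f\in L^2(\R)$ up to its sign (theorem \ref{thm:real}). The wavelets which determine every complex $f\in L^2(\R)$, for all $a>1$, form a dense $G_\delta$ set (theorem \ref{thm:generic}). This proves the uniqueness part of the conjecture of \cite{W}, when genericity is understood in the sense of Baire.

In section \ref{s:limits}, we show that neither hypothesis of the main theorem can simply be removed. We also show that the theorem of \cite{MW} has no version for wavelet frames: uniqueness fails as soon as $f\star\psi_j$ is sampled on $ba^j\Z$, whatever $a>1$ and $b>0$ are (theorem \ref{thm:lattice}).

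\subsection{Notations}

We set $\hat f(\omega)=\int_\R f(x)e^{-i\omega x}dx$ and $D=-i\,d/dx$. The multiplier with symbol $\mu$ is $\mu(D)$. We write $L^2_+$ for the space of $f\in L^2(\R)$ with $\hat f=0$ on $]-\infty;0[$, and $\HH$ for the upper half-plane. Smooth means $C^\infty$.

If $f\in L^2_+$ and $\mu$ is polynomially bounded, the distribution $\mu(D)f$ is the boundary value of the holomorphic function $z\in\HH\mapsto\frac1{2\pi}\int_0^\infty\mu(\omega)\hat f(\omega)e^{i\omega z}d\omega$. We use the same letter for both. Such a distribution cannot vanish on an interval unless it is zero.

The notation $\mu=\cO(\omega^\nu)$ means that $\mu^{(k)}(\omega)=O(\omega^{\nu-k})$ for every $k\ge0$. The class $S^0$ consists of the symbols such that $|\partial_x^l\partial_\eta^k\sigma(x,\eta)|\le C_{k,l}(1+|\eta|)^{-k}$ for all $k,l$.

\section{Uniqueness of the reconstruction for regular wavelets}\label{s:main}

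\subsection{Definition of the class of wavelets}\label{ss:class}

On $L^2_+$, only the restriction $m$ of $\hat\psi$ to $]0;+\infty[$ matters. We call $\psi\in L^2(\R)$ \emph{regular} if $m$ is smooth and if, for some $\delta>0$, two conditions hold. The first is that, up to a non-zero constant factor,
\begin{equation}\label{H0}
m(\omega)=\omega^p\big(1+c\,\omega+\cO(\omega^{1+\delta})\big)\quad\text{when }\omega\to0,\qquad p>0,\quad\Re c\ne0 .
\end{equation}
The second is that $m(\omega)\neq0$ for large $\omega$ and, when $\omega\to+\infty$, either
\begin{equation}\label{P}
m(\omega)=C\omega^{-q}\big(1+\cO(\omega^{-\delta})\big),\qquad C\ne0,\quad q>1/2,
\end{equation}
or
\begin{equation}\label{E}
-m'(\omega)/m(\omega)=\ell\,\omega^{\gamma-1}\big(1+\cO(\omega^{-\delta})\big),\qquad\gamma>0,\quad\Re\ell>0 .
\end{equation}
Between the two ends, $m$ is an arbitrary smooth function. Here are three examples, with $\xi>0$ and $n\ge2$.
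\begin{center}
\begin{tabular}{llll}
Wavelet&$\hat\psi(\omega)$&$\Re c$&Decay\\\hline
Cauchy&$\omega^pe^{-\omega}1_{\omega>0}$&$-1$&$\gamma=1$\\
Morlet&$e^{-\omega^2/2}(e^{\xi\omega}-1)$&$\xi/2$&$\gamma=2$\\
Gammatone&$i\omega(1+i(\omega-\xi))^{-n}$&$n\xi/(1+\xi^2)$&$q=n-1$
\end{tabular}
\end{center}

\subsection{Uniqueness theorem}

\begin{thm}\label{thm:main}
Let $\psi$ be regular, $a>1$ and $j_0\in\Z$. If $f,g\in L^2_+$ satisfy
\[
|f\star\psi_j|=|g\star\psi_j|\qquad\forall j\le j_0,
\]
then $f=e^{i\phi}g$ for some $\phi\in\R$.
\end{thm}

The proof occupies the next three paragraphs.

\begin{cor}\label{cor:cont}
If $\psi$ is regular, the map $f\mapsto(|f\star\psi_j|)_{j\in\Z}$ is a homeomorphism from $L^2_+/S^1$ onto a closed subset of $\ell^2(\Z,L^2(\R))$.
\end{cor}

\begin{proof}
By \cite[Theorem 3.1]{MW}, this follows from injectivity whenever $\psi\in L^1\cap L^2_+$ and $\sum_j|\hat\psi_j|^2$ lies between two positive constants on $]0;+\infty[$. We may replace $\hat\psi$ by $m1_{\omega>0}$. Since $m=\cO(\omega^p)$ at $0$ and $m=\cO(\omega^{-1/2})$ at infinity, a dyadic decomposition gives $\psi\in L^1$ and the upper bound. The lower bound holds because $m$ has no zero near $0$.
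\end{proof}

\begin{rem}
As in \cite{MW}, theorem \ref{thm:main} still holds if $m$ is multiplied by a bounded, nowhere vanishing $\rho$ such that $\rho(a\omega)=\rho(\omega)$. It suffices to apply it to $\rho(D)f$ and $\rho(D)g$.
\end{rem}

\subsection{Main principle}\label{ss:principle}

Let $S=\{a^j:j\le j_0\}$ and
\[
u_s=m(sD)f,\qquad v_s=m(sD)g,\qquad F=D^pf,\qquad G=D^pg .
\]
The hypothesis is that $|u_s|=|v_s|$ on $\R$ for all $s\in S$.

Where $f$ and $g$ are smooth, we can expand this equality when $s\to0$ and conclude. The leading term of such an expansion was used in \cite{ABW1} for band-limited signals. Our task is therefore to create smoothness. At a frequency much larger than $1/s$, the product $u_s\overline{u_s}$ couples a high frequency of the first factor with a low frequency of the second. Following Bony's paralinearization \cite{B}, we regard the second factor as a coefficient. Each scale then gives a linear equation for $(f,g)$, and several scales give an elliptic system.

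We use two standard facts on pseudodifferential operators \cite[\S18.1]{H}.
\begin{itemize}
\item[(F1)] \emph{Pseudolocality.} Let $\nu\ge0$ and $|\mu^{(k)}(\omega)|\le C_k\omega^{\nu-k}$ for all $\omega>0$, $k\geq 0$. If $f\in L^2_+$ is smooth on an open set, so is $\mu(D)f$. The local bounds depend on $\mu$ only through $\nu$ and the $C_k$.
\item[(F2)] \emph{Elliptic regularity.} Let $f,g\in L^2_+$ and $\sigma_i^f,\sigma_i^g\in S^0$ satisfy $\sigma_i^f(x,D)^*f=\sigma_i^g(x,D)^*g$ for $i=1,\dots,N$. Assume that the smallest singular value of the $N\times2$ matrix $(\sigma_i^f,\sigma_i^g)_i$ is bounded away from $0$ for $x$ in an open interval $I$ and all large positive $\eta$. Then $f$ and $g$ are smooth on $I$.
\end{itemize}
In (F1), the frequencies near $0$ are handled by the Cauchy--Schwarz inequality. In (F2), ellipticity removes the positive directions from the wave front set, and functions of $L^2_+$ have no negative ones.

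By \eqref{H0}, $m(\omega)=\omega^p+c\,\omega^{p+1}+\omega^{p+1+\delta}\mu(\omega)$ with $\mu=\cO(1)$ on all of $]0;+\infty[$. Hence
\begin{equation}\label{exp}
s^{-p}u_s=F+cs\,DF+O(s^{1+\delta})\qquad(s\to0),
\end{equation}
locally uniformly on $\HH$. By (F1), this also holds on any real open set where $f$ is smooth.

In particular, $u_s\ne0$ for small $s$ unless $f=0$. The theorem is thus clear if $f$ and $g$ are linearly dependent. \emph{From now on, we assume that they are independent}, and we seek a contradiction.

\subsection{Smoothness of the signals}

When \eqref{E} holds, the linear equations can be written exactly. For $\eta\ge1$ with $s\eta$ large, set
\[
r_s(\eta,\omega)=\frac{m(s(\eta+\omega))}{m(s\eta)},\qquad
A_s^f(x,\eta)=\frac1{2\pi}\int_0^\infty\overline{r_s(\eta,\omega)}\,m(s\omega)\hat f(\omega)e^{i\omega x}d\omega .
\]
By Plancherel's formula,
\[
\widehat{|u_s|^2}(\eta)=\frac1{2\pi}\int_0^\infty\hat u_s(\eta+\omega)\overline{\hat u_s(\omega)}\,d\omega
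=m(s\eta)\int_\R f(x)\overline{A_s^f(x,\eta)}\,e^{-i\eta x}dx .
\]
The last integral is the Fourier transform of $A_s^f(x,D)^*f$. Therefore
\begin{equation}\label{lin}
\sigma^f(x,D)^*f=\sigma^g(x,D)^*g\quad\text{if}\quad
\sigma^f=\sum_{s\in S}\theta_s(\eta)A_s^f,\quad\sigma^g=\sum_{s\in S}\theta_s(\eta)A_s^g ,
\end{equation}
where $(\theta_s)$ is any locally finite family of cutoffs, supported where the $A_s^f$ are defined, such that $\sigma^f,\sigma^g\in S^0$.

We have $r_s=\exp\int_0^\omega s\frac{m'}m(s(\eta+\tau))d\tau$. Put $y=s^\gamma\eta^{\gamma-1}$. As long as $y$ stays bounded, \eqref{E} gives, for $\omega\geq0$,
\begin{gather}
|r_s|\le1,\qquad|\partial_\eta^kr_s|\le C_k\eta^{-k}(1+\omega)^{k(\gamma+1)}|r_s|,\label{r1}\\
r_s(\eta,\omega)-e^{-\ell y\omega}\to0\quad\text{when }\eta\to\infty\text{ and }s\eta\to\infty,\text{ for fixed }\omega.\label{r2}
\end{gather}

\paragraph{At most exponential decay.}
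Assume \eqref{P}, or \eqref{E} with $\gamma\le1$. Set $\ell_0=\overline\ell$ if \eqref{E} holds with $\gamma=1$, and $\ell_0=0$ otherwise. The functions
\[
\Delta_{s,t}(z)=u_s(z+is\ell_0)\,v_t(z+it\ell_0)-v_s(z+is\ell_0)\,u_t(z+it\ell_0)
\]
are holomorphic on $\HH$ and continuous on $\overline\HH$.

\begin{lem}\label{lem:slow}
If $\Delta_{s,t}(x_0)\ne0$ for some $s,t\in S$ and $x_0\in\R$, then $f$ and $g$ are smooth near $x_0$.
\end{lem}

\begin{proof}
The case \eqref{P} is treated in appendix \ref{app:A}. Under \eqref{E}, $m$ decays faster than any power, and $y$ is bounded for fixed $s$. By \eqref{r1}, $A_s^f$ belongs to $S^0$ once it is cut off to large $\eta$. By \eqref{r2} and dominated convergence, $A_s^f(x,\eta)\to u_s(x+is\ell_0)$ when $\eta\to+\infty$, uniformly in $x$. The equations \eqref{lin} for the two scales $s$ and $t$ thus form a system whose determinant tends to $\Delta_{s,t}(x)$. We conclude by (F2).
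\end{proof}

\begin{lem}\label{lem:det}
There exist $s,t\in S$ and $x_0\in\R$ such that $\Delta_{s,t}(x_0)\ne0$.
\end{lem}

\begin{proof}
Otherwise, all the $\Delta_{s,t}$ vanish on $\HH$. Divide by $t^p$ and let $t\to0$. By \eqref{exp},
\begin{equation}\label{deg}
u_s(z+is\ell_0)\,G(z)=v_s(z+is\ell_0)\,F(z)\qquad\forall z\in\HH,\ s\in S .
\end{equation}
We show that $h=G/F$ is constant, which contradicts independence.

If $\ell_0=0$, inserting \eqref{exp} in \eqref{deg} gives $c(F'G-FG')=0$, so $h'=0$.

If $\Re\ell_0>0$, we use \eqref{deg} for one $s$ such that $u_s\ne0$. It extends $h$ meromorphically to a half-plane $\{\Im z>-y_0\}$, $y_0>0$. For all sufficiently small $s\in S$, \eqref{deg} and $|u_s|=|v_s|$ then show that $|h|=1$ on the line $\Im z=-s\Re\ell_0$. These lines accumulate on $\R$. By real analyticity, $|h|^2=1$ on every vertical segment of this half-plane which crosses $\R$ and avoids the poles. So $|h|=1$ on an open set, and $h$ is constant.
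\end{proof}

\paragraph{Faster decay.}
Assume \eqref{E} with $\gamma>1$. At a fixed scale, the symbols now tend to $0$, so the scale must depend on the frequency. Let $\lambda=a^\gamma$ and
\[
z_k(x,y)=x+i\overline\ell\lambda^ky\qquad(k\in\Z).
\]
Let $\Sigma$ be the set of $x\in\R$ for which there exist $y>0$ and a non-trivial linear combination of $F$ and $G$ that vanishes at all the $z_k(x,y)$.

\begin{lem}[Proof in appendix \ref{app:A}]\label{lem:sigma}
The set $\Sigma$ is locally finite.
\end{lem}

\begin{lem}\label{lem:fast}
The functions $f$ and $g$ are smooth on $\R\setminus\Sigma$.
\end{lem}

\begin{proof}
Let $x_0\notin\Sigma$. For each $y\in[1;\lambda]$, the vectors $(F,G)(z_k(x_0,y))$ span $\C^2$. By compactness, there are an integer $K$, a constant $\kappa>0$ and an open interval $I\ni x_0$ such that
\begin{equation}\label{frame}
\sum_{|k|\le K}\big|(\zeta_1F+\zeta_2G)(z_k(x,y))\big|^2\ge\kappa|\zeta|^2\qquad\forall x\in I,\ y\in[1;\lambda],\ \zeta\in\C^2 .
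\end{equation}
Choose finitely many real $\chi_i\in C_c^\infty(]0;+\infty[)$ with $\sum_i\chi_i^2\ge1$ on $[\lambda^{-K};\lambda^{K+1}]$, each supported in an interval of the form $]y_i;\lambda y_i[$. With $\theta$ a smooth cutoff to large $\eta$, set
\[
\sigma_i^f(x,\eta)=\theta(\eta)\sum_{s\in S}\chi_i(s^\gamma\eta^{\gamma-1})\,s^{-p}A_s^f(x,\eta).
\]
For each $\eta$, at most one term is non-zero. For this term, $y=s^\gamma\eta^{\gamma-1}$ lies in a fixed compact subset of $]0;+\infty[$. So $s\to0$ and $s\eta=(y\eta)^{1/\gamma}\to\infty$ when $\eta\to\infty$.

Since $\gamma>1$, \eqref{E} gives $|r_s|\le e^{-(\Re\ell)y\omega/2}$. Moreover, $s^{-p}|m(s\omega)|\le C\omega^p$. With \eqref{r1}, this shows that $\sigma_i^f\in S^0$. With \eqref{r2}, it shows that
\[
s^{-p}A_s^f(x,\eta)-F(x+i\overline\ell y)\to0\qquad(\eta\to\infty),
\]
uniformly in $x$ and in the relevant $s$. The same holds for $g$.

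For large $\eta$, the set $\{s^\gamma\eta^{\gamma-1}:s\in S\}$ contains $\{\lambda^ky':|k|\le K\}$ for some $y'\in[1;\lambda]$. By \eqref{lin} and \eqref{frame}, the hypotheses of (F2) hold on $I$.
\end{proof}

The proofs of lemmas \ref{lem:sigma} and \ref{lem:fast} do not use the condition $\Re c\ne0$.

\subsection{Proof of theorem \ref{thm:main}}

In all cases, the previous lemmas give an interval $I$ on which $f$ and $g$ are smooth. We insert \eqref{exp} in $|u_s|^2=|v_s|^2$ and let $s\to0$ in $S$. On $I$, we get
\[
|F|^2=|G|^2,\qquad\Re\big(-icF'\overline F\big)=\Re\big(-icG'\overline G\big).
\]
Differentiating the first equality shows that $F'\overline F-G'\overline G=i\tau$, with $\tau$ real. The second one reads $(\Re c)\tau=0$, so $\tau=0$. On a subinterval where $F$ does not vanish, we obtain $F'/F=G'/G$. A non-trivial combination of $F$ and $G$ thus vanishes on an interval, hence everywhere. This contradicts the independence of $f$ and $g$.\qed

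\section{Uniqueness of the reconstruction for Morse wavelets}\label{s:morse}

The Morse wavelets \cite{LO} are defined by $\hat\psi(\omega)=\omega^pe^{-\omega^\gamma}1_{\omega>0}$. The exponents $\gamma=1,2,3$ give the Cauchy wavelets, the analytic derivatives of the Gaussian and the Airy wavelets. For $\gamma>1$, we have $c=0$, and we will need the whole expansion at small scales.

\begin{thm}\label{thm:morse}
Theorem \ref{thm:main} and corollary \ref{cor:cont} hold for the Morse wavelets, for every $p>0$ and every integer $\gamma\ge1$.
\end{thm}

Let $\gamma\ge2$. We keep the notations of paragraph \ref{ss:principle} and again assume that $f,g$ are independent. By lemmas \ref{lem:sigma} and \ref{lem:fast}, they are smooth on $\Omega=\R\setminus\Sigma$, with $\Sigma$ locally finite.

Set $U(t)=e^{-tD^\gamma}F$ and $V(t)=e^{-tD^\gamma}G$. By (F1), $U$ has the asymptotic expansion $\sum_n(-t)^nD^{n\gamma}F/n!$ on $\Omega$ when $t\to0$, and similarly for $V$. Since $|U|^2-|V|^2$ vanishes for $t=s^\gamma$, $s\in S$, all the coefficients of its expansion are zero.

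To write this down, let $K(x,x')=F(x)\overline{F(x')}-G(x)\overline{G(x')}$. Let $\mathcal A$ be the algebra of polynomials generated by $1$, $X+Y$ and $X^\gamma+(-Y)^\gamma$. As we may also differentiate along the diagonal,
\begin{equation}\label{alg}
\big(P(\partial_x,\partial_{x'})K\big)(x,x)=0\qquad\forall x\in\Omega,\ P\in\mathcal A .
\end{equation}

\begin{lem}[Proof in appendix \ref{app:B}]\label{lem:ode}
Every open interval of $\Omega$ has a subinterval on which one of the following holds:
\begin{itemize}
\item[(i)] $|F^{(N)}|+|G^{(N)}|\le C^{N+1}(N!)^{1/\gamma}$ for all $N$;
\item[(ii)] $G=e^{i\phi}\overline F$ for some $\phi\in\R$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of theorem \ref{thm:morse}]
\textbf{First case: (i) holds on some interval.} Then $F$ and $G$ extend to entire functions. With $\gamma'=\gamma/(\gamma-1)$, Taylor's formula and the inequality $(n\gamma+k)!\le(2\gamma)^{n\gamma+k}(n!)^\gamma k!$ give
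\[
|F^{(n\gamma)}(z)|\le C^{n+1}n!\,e^{C|z|^{\gamma'}} .
\]
For small $t$, the series $\sum_n(-t)^nD^{n\gamma}F(z)/n!$ thus converges to a solution of $\partial_tw=-D^\gamma w$ which is $O(e^{C|z|^{\gamma'}})$.

A solution of this equation on $[0;t_0]\times\R$ which is $O(e^{C|x|^{\gamma'}})$ is determined by its initial value \cite[Ch.~II]{GS}. So the series equals $U$ on the line $\Im z=1$. It equals $U$ everywhere, because both are entire in $z$ for $t>0$. The same holds for $V$. Hence $|U|=|V|$ on our interval for all small $t>0$ and, by real analyticity, on $\R$ for all $t>0$.

Let $Q(\omega,\omega')=\hat f(\omega)\overline{\hat f(\omega')}-\hat g(\omega)\overline{\hat g(\omega')}$. Taking Fourier transforms, we get
\[
\int_0^\infty Q(\eta+\omega,\omega)(\eta+\omega)^p\omega^pe^{-t((\eta+\omega)^\gamma+\omega^\gamma)}d\omega=0\qquad\forall t,\eta>0 .
\]
The map $\omega\mapsto(\eta+\omega)^\gamma+\omega^\gamma$ is increasing and the Laplace transform is injective. So $Q=0$ almost everywhere, which contradicts independence.

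\textbf{Second case: (ii) holds on a dense family of intervals.} By continuity, $|F|=|G|$ and $G'\overline F=G\overline{F'}$ on $\Omega$. So $G/\overline F$ is locally constant on $\Omega\setminus\{F=0\}$. Near each point of this set, $F$ extends holomorphically to the lower half-plane, as $e^{i\phi}\overline{G(\overline z)}$.

We first show that the constant does not change at the zeros of $F$. By (F1), $F$ and $G$ are smooth on $\HH\cup\Omega$. Set $\varphi(z)=\log|F(z)|$ on $\HH\cup\Omega$ and $\varphi(z)=\log|G(\overline z)|$ for $\Im z<0$. On $\C\setminus\Sigma$, $e^\varphi$ is continuous and $\varphi$ is harmonic where it is finite. So $\varphi$ is subharmonic. Its means on small circles of radius $r$ around a point of $\Omega$ are convex in $\log r$, hence at least $C\log r$. Therefore $F$ and $G$ have no zero of infinite order on $\Omega$. Their zeros are then isolated and $G/\overline F$ extends continuously across them. Thus $G/\overline F$ is constant on each component of $\Omega$.

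Suppose that $x_0\in\Sigma$. By the above, $F$ can be continued around $x_0$, and one turn multiplies it by a constant of modulus one. Hence
\[
F(z)=(z-x_0)^\alpha H(z),\qquad G(z)=e^{i\phi}(z-x_0)^\alpha\overline{H(\overline z)},
\]
with $\alpha\in\R$ and $H$ holomorphic in a punctured disk. By the Cauchy--Schwarz inequality, $e^{\varphi(z)}\le C|\Im z|^{-p-1/2}$. The mean value inequality for $\varphi$ on the disk of center $z$ and radius $|z-x_0|/2$ then gives $e^{\varphi(z)}\le C|z-x_0|^{-p-1/2}$. So $H$ is meromorphic at $x_0$. No non-trivial combination of $F$ and $G$ can then vanish on a sequence tending to $x_0$. This contradicts the definition of $\Sigma$.

Consequently, $\Sigma$ is empty and $G=e^{i\phi}\overline F$ on $\R$. The Fourier transforms of the two sides are functions supported on opposite half-lines. So $F=G=0$, a contradiction.

This proves uniqueness. The proof of corollary \ref{cor:cont} is unchanged.
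\end{proof}

\section{Signals with negative frequencies}\label{s:negative}

\subsection{Real signals and the Morlet wavelet}

The Morlet wavelet does not vanish at negative frequencies, so real signals need their own argument. It uses the large scales.

\begin{thm}\label{thm:real}
Let $\hat\psi(\omega)=e^{-\omega^2/2}(e^{\xi\omega}-1)$, with $\xi>0$. If $f,g\in L^2(\R)$ are real and $|f\star\psi_j|=|g\star\psi_j|$ for infinitely many $j\ge0$, then $f=\pm g$.
\end{thm}

\begin{proof}
Suppose that $f_1=f+g$ and $f_2=f-g$ are both non-zero. For $s=a^j$, define the entire functions
\[
w_k(z)=\frac1\pi\int_\R\hat f_k(\omega)e^{-s^2\omega^2/2}\sinh(s\xi\omega/2)e^{i\omega z}d\omega\qquad(k=1,2).
\]
Then $f_k\star\psi_j(x)=w_k(x-is\xi/2)$. Since $f_k$ is real, the conjugate of this number is $-w_k(x+is\xi/2)$. The hypothesis says that $\Re\big((f_1\star\psi_j)\overline{(f_2\star\psi_j)}\big)=0$. It therefore means that $w_1/w_2$ changes sign under translation by $is\xi$. Hence
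\begin{equation}\label{anti}
w_1(z)\,w_2(z-ins\xi)=(-1)^nw_2(z)\,w_1(z-ins\xi)\qquad\forall z\in\C,\ n\in\Z .
\end{equation}

Let $\eta>0$ be a Lebesgue point of $\hat f_1$ and $\hat f_2$, and let $\eta_s=\eta+O(1/s)$ be real. With $\eta_\pm=\eta_s\pm\xi/(2s)$,
\[
w_k(-is^2\eta_s)=\frac1{2\pi}\sum_\pm\pm e^{s^2\eta_\pm^2/2}\int_\R\hat f_k(\omega)e^{-s^2(\omega-\eta_\pm)^2/2}d\omega
=\frac{e^{s^2\eta_+^2/2}}{s\sqrt{2\pi}}\big(\hat f_k(\eta)+o(1)\big)
\]
when $s\to\infty$. Choose two such points $\eta,\eta'$ with $\hat f_1(\eta)\hat f_2(\eta')\ne0$. In \eqref{anti}, take $z=-is^2\eta$ and $n$ such that $|\eta+n\xi/s-\eta'|\le\xi/s$. We may prescribe the parity of $n$. In the limit, $\hat f_1(\eta)\hat f_2(\eta')=\pm\hat f_2(\eta)\hat f_1(\eta')$ with both signs, which is impossible.
\end{proof}

\subsection{Complex signals and generic wavelets}

Let $\mathcal W$ be the Banach space of $\psi\in L^1\cap L^2(\R)$ with zero integral. The next proof is independent of section \ref{s:main} and says nothing about a given wavelet. Like \cite{F}, it uses that the squared moduli depend linearly on $f\otimes\overline f$.

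\begin{thm}\label{thm:generic}
The wavelets with the following property form a dense $G_\delta$ subset of $\mathcal W$: for all $a>1$ and $f,g\in L^2(\R)$, if $|f\star\psi_j|=|g\star\psi_j|$ for all $j\in\Z$, then $f=e^{i\phi}g$ for some $\phi\in\R$.
\end{thm}

\begin{proof}
Fix an orthonormal basis $(e_k)$ of $L^2(\R)$. Let $\mathcal K_n$ be the set of pairs $(f,g)$ of elements of the unit ball such that
\[
\max_{k,l\le n}\big|\langle f,e_k\rangle\overline{\langle f,e_l\rangle}-\langle g,e_k\rangle\overline{\langle g,e_l\rangle}\big|\ge1/n .
\]
It is compact and metrizable for the weak topology. For $n\geq2$, let $\mathcal B_n$ be the set of $\psi$ for which some pair of $\mathcal K_n$ has the same moduli for some $a\in[1+1/n;n]$. The property fails exactly on $\bigcup_n\mathcal B_n$. Each $\mathcal B_n$ is closed, because $f\star\psi_j(x)$ is continuous in $(\psi,a,f)$ when $f$ ranges over the weak unit ball. By Baire's theorem, it suffices to approximate any $\psi^0\in\mathcal W$ with $\widehat{\psi^0}\in C_c^\infty$ by wavelets outside $\mathcal B_n$.

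With $Q$ as in section \ref{s:morse}, set
\[
E(\mu,\chi)=\int_\R\big(|\mu(D)f|^2-|\mu(D)g|^2\big)\chi
=\frac1{4\pi^2}\iint Q(\omega,\omega')\mu(\omega)\overline{\mu(\omega')}\hat\chi(\omega'-\omega)\,d\omega\,d\omega'.
\]
Call $(\mu,\chi)$ a \emph{test} if $\mu,\hat\chi\in C_c^\infty(\R\setminus\{0\})$ and $\supp\hat\chi$ does not meet $\pm\supp\mu$.

If $Q\ne0$, some test has $E\ne0$. Indeed, pick $(\omega_1,\omega_2)$ in the essential support of $Q$ with $\omega_2-\omega_1\notin\{0,\pm\omega_1,\pm\omega_2\}$. Take $\hat\chi$ equal to $1$ near $\omega_2-\omega_1$, with small support. Take $\mu=\mu'+\mu''$, where $\mu'$ and $\mu''$ are supported close to $\omega_1$ and $\omega_2$ and $\iint Q\,(\mu'\otimes\overline{\mu''})\ne0$.

By dominated convergence, $E(\mu(\theta\,\cdot),\chi)$ is continuous in $(\theta,f,g)\in\,]0;+\infty[\times\mathcal K_n$. By compactness, there are tests $(\mu_l,\chi_l)_{1\le l\le L}$ and $\kappa,\tau>0$ such that each pair of $\mathcal K_n$ satisfies, for some $l$,
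\begin{equation}\label{test}
|E(\mu_l(\theta\,\cdot),\chi_l)|\ge\kappa\qquad\text{whenever }|\log\theta|\le\tau .
\end{equation}
We take $\tau$ so small that all these dilated pairs are still tests. Fix an integer $N\ge(\log n)/\tau$, write $r(l,i)=i(N+1)^l$, and set
\[
\hat\psi(\omega)=\widehat{\psi^0}(\omega)+\sum_{l=1}^L\sum_{i=1}^N\epsilon^{r(l,i)}\mu_l\big(R^{-r(l,i)}\omega\big).
\]
The integers $r(l,i)$ are distinct. We will choose $R$ large, then $\epsilon$ small.

Let $a\in\,]1;n]$, $(f,g)\in\mathcal K_n$, and $l$ as in \eqref{test}. By Dirichlet's approximation theorem, there are $i\le N$ and $j\in\Z$ such that $a^j=\theta R^r$, with $r=r(l,i)$ and $|\log\theta|\le\tau$. Then
\[
\epsilon^{-r}\hat\psi_j=\mu_l(\theta\,\cdot)+\mu_{\rm low}+\mu_{\rm high},
\]
where $\mu_{\rm low}$ is supported in $\{|\omega|\le C/R\}$, $\mu_{\rm high}$ is supported in $\{|\omega|\ge R/C\}$, and $|\mu_{\rm high}|\le C\epsilon$.

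For large $R$, all terms of $E(\epsilon^{-r}\hat\psi_j,\chi_l)$ involving $\mu_{\rm low}$ vanish, because of the support of $\hat\chi_l$. The other terms involving $\mu_{\rm high}$ are $O(\epsilon)$, uniformly in $a,f,g$. So $E(\hat\psi_j,\chi_l)\ne0$ for small $\epsilon$, and $\psi\notin\mathcal B_n$. Finally, $\psi\to\psi^0$ when $\epsilon\to0$.
\end{proof}

\section{Cases where the reconstruction is not unique}\label{s:limits}

\subsection{Role of the hypotheses}

The condition $\Re c\ne0$ cannot be deleted from theorem \ref{thm:main}. If $m(\omega)=\omega^p$ near $0$, take a band-limited $f\in L^2_+$ and define $g$ by $D^pg=e^{ix}D^pf$. The moduli then agree at all small scales.

Nor is it enough that $m$ be smooth and positive, even if all scales are used. If $m$ is constant on each $[a^j;a^{j+1/2}]$, then $f$ and $e^{i\epsilon x}f$ have the same moduli whenever both spectra lie in $[1;a^{1/2}]$.

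The condition at infinity cannot be deleted either. A Cauchy wavelet may lose the uniqueness property when its spectrum is smoothly truncated.

\begin{thm}\label{thm:trunc}
Let $a>2$, and let $p$ be so large that $e^2(a-1)^{-2p}<1-a^{-2p}$. Let $m$ be bounded, equal to $\omega^pe^{-\omega}$ on $]0;1]$ and to $0$ on $[a-1;+\infty[$. There exist independent $f,g\in L^2_+$ such that $|f\star\psi_j|=|g\star\psi_j|$ for all $j\in\Z$.
\end{thm}

\begin{proof}
We construct $\hat f$ and $\hat g$ on the intervals $I_n=\,]a^n-a^{n-1};a^n[$, $n\ge0$, and set them to zero elsewhere. The scales $a^j$ with $j\ge1$ see none of these intervals. The scale $a^{-n}$ sees only $I_0,\dots,I_n$.

On $I_0$, we choose $m\hat f\ne0$ and $m\hat g$ to be distinct translates of each other. Then $f,g$ are independent and $|u_1|=|v_1|$.

For $n\ge1$ and $0<\omega<a^{n-1}$, we put $\tau=a^{-n}\omega$ and define recursively
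\[
\hat f(a^n-\omega)=\frac{m(\tau)}{m(1-\tau)}\,\overline{\hat g(\omega)},\qquad
\hat g(a^n-\omega)=\frac{m(\tau)}{m(1-\tau)}\,\overline{\hat f(\omega)} .
\]
For $s=a^{-n}$, this gives $\hat v_s(\omega)=\overline{\hat u_s(a^n-\omega)}$ for all $\omega$. So $v_s(x)=e^{ia^nx}\overline{u_s(x)}$, and $|u_s|=|v_s|$.

It remains to bound $E_n=\int_{I_n}|\hat f|^2+|\hat g|^2$. For $\omega\in I_k$, $k<n$, the above ratio is at most $e\,(a-1)^{-p}a^{-p(n-1-k)}$. Hence
\[
\sum_{n=1}^NE_n\le\frac{e^2(a-1)^{-2p}}{1-a^{-2p}}\sum_{k=0}^NE_k .
\]
The constant is smaller than $1$, so $\sum_nE_n<\infty$.
\end{proof}

\subsection{Sampling in time}

For Cauchy wavelets, $f\star\psi_j(x)=a^{jp}D^pf(x+ia^j)$. Sampling at $x\in ba^j\Z$ thus amounts to observing $|D^pf|$ on the lattice $\{a^j(bk+i)\}_{j,k\in\Z}$, which is separated for the hyperbolic distance.

For the Gabor transform, lattices never give uniqueness \cite{GL}, but some separated sets do \cite{DGLT}. Here, no separated set does.

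\begin{thm}\label{thm:lattice}
Let $p>0$ and let $\Lambda\subset\HH$ be hyperbolically separated. There exist independent $f,g\in L^2_+$ such that $|D^pf|=|D^pg|$ on $\Lambda$.
\end{thm}

\begin{proof}
We use the usual observation that $|U+iV|=|U-iV|$ wherever $U/V$ is real. We first work on the unit disk. We may assume that $\Lambda=\{\lambda_1,\lambda_2,\dots\}$ is infinite and ordered by non-decreasing modulus. A point $z$ has \emph{generation} $n$ if $2^{-n-1}<1-|z|\le2^{-n}$. Let $\Lambda_n$ be the set of points of $\Lambda$ of generation $n$.

\textbf{First part: construction of the quotient.} By separation, any arc of length $2^{-n}$ contains the arguments of boundedly many points of $\Lambda_n$. Hence
\begin{equation}\label{gen}
\sum_{\lambda\in\Lambda_n}\frac{4^{-n}}{|1-\overline\lambda z|^2}\le C\min\Big(1,\frac{2^{-n}}{1-|z|}\Big),\qquad
\sum_{\lambda\in\Lambda_0\cup\dots\cup\Lambda_n}\frac{1-|\lambda|^2}{|1-\overline\lambda z|^2}\le C2^n .
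\end{equation}
Let $B_k$ be the Blaschke product with zeros $\lambda_1,\dots,\lambda_{k-1}$. If $\lambda_k\in\Lambda_n$, the second bound gives $|B_k'|\le C2^n$. It also gives $\sum_{l<k}\big(1-\big|\frac{\lambda_k-\lambda_l}{1-\overline{\lambda_l}\lambda_k}\big|^2\big)\le C$, so that $|B_k(\lambda_k)|\ge1/C$ by separation. Set
\[
\beta(z)=\sum_kc_k\,\frac{B_k(z)}{B_k(\lambda_k)}\Big(\frac{1-|\lambda_k|^2}{1-\overline{\lambda_k}z}\Big)^2 .
\]
The $k$-th term vanishes at $\lambda_1,\dots,\lambda_{k-1}$ and equals $c_k$ at $\lambda_k$. Take $c_1=0$ and $c_2=1$. For $k\geq3$, choose successively $c_k\in i[0;\pi]$ so that $\Im\beta(\lambda_k)\in\pi\Z$.

By \eqref{gen}, the series converges locally uniformly. By \eqref{gen} and Cauchy's estimate, the sum of the terms of generation $n$ has a derivative bounded by $C\min(2^n,2^{-n}(1-|z|)^{-2})$. So $|\beta'(z)|\le C/(1-|z|)$, that is, $\beta$ is a Bloch function. The function $e^\beta$ is not constant, and it is real on $\Lambda$.

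\textbf{Second part: control of the growth.} For a Bloch function, Makarov's inequality \cite[Theorem 8.9]{Po} gives $\int_{|\zeta|=1}|\beta(r\zeta)|^6\le C(1+\log\frac1{1-r})^3$. Let $\epsilon=\frac p2\log2$ and
\[
\nu(\zeta)=\sum_{n\ge1}\max\big(0,\,|\beta((1-2^{-n})\zeta)|-\epsilon n\big).
\]
The $n$-th term has an integral at most $Cn^3/(\epsilon n)^5$, so $\nu$ is integrable on the circle.

Let $z$ have generation $n\geq1$. The bound on $\beta'$ gives $|\beta(z)|\le\epsilon n+C+\nu(\zeta)$ for all $\zeta$ in the arc of length $2^{-n}$ centered at $z/|z|$. Averaging over this arc,
\[
|\beta(z)|\le\epsilon n+C+C_0P[\nu](z),
\]
where $P$ is the Poisson integral. Let $V$ be holomorphic with $\log|V|=-C_0P[\nu]$, and let $U=e^\beta V$. Then $|U|+|V|\le C(1-|z|)^{-p/2}$.

Back on $\HH$, this bound becomes $C|z+i|^p(\Im z)^{-p/2}$. For a large integer $N$, the functions $F_\pm=(z+i)^{-N}(U\pm iV)$ therefore satisfy $\iint_\HH|F_\pm(x+iy)|^2y^{2p-1}dx\,dy<\infty$. The holomorphic functions with this property are exactly the $D^pf$ with $f\in L^2_+$ (see \cite[\S2.3]{ABW2}). The functions $F_+$ and $F_-$ are independent, and have the same modulus on $\Lambda$.
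\end{proof}

\section{Conclusion}

Uniqueness in wavelet phase retrieval does not depend on the holomorphic structure of the Cauchy transform. For signals without negative frequencies, it follows from the behavior of $\hat\psi$ at the two ends of the spectrum. For generic wavelets, it holds on all of $L^2(\R)$.

Our results do not characterize the wavelets for which uniqueness holds. They do not cover Morse wavelets with a non-integer exponent, explicit wavelets with infinitely many vanishing moments, or the Morlet wavelet on arbitrary complex signals. They also use infinitely many scales, whereas two suffice for Cauchy wavelets, and they give no analogue of the local stability estimates of \cite{MW}.

\appendix

\section{Lemmas of the proof of theorem \ref{thm:main}}\label{app:A}

\begin{proof}[Proof of lemma \ref{lem:slow} under \eqref{P}]
Fix $0<\epsilon<\min(1,\delta,q-1/2)$, so that $H^q$ embeds in the H\"older space $C^\epsilon$. We use the following properties of the paraproduct $T_b$ \cite{B}, valid for $r>0$ and $b,b'\in C^\epsilon$.
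\begin{itemize}
\item $T_b$ is bounded on $H^r$, preserves the sign of frequencies, and $\overline{T_bw}=T_{\overline b}\overline w$.
\item $T_bT_{b'}-T_{bb'}$ maps $H^r$ to $H^{r+\epsilon}$. So does $w\mapsto T_bw-bw$ if $b\in C_c^\infty$.
\item If $w,w'\in H^r\cap C^\epsilon$, then $ww'-T_ww'-T_{w'}w\in H^{r+\epsilon}$.
\end{itemize}
Let $I\ni x_0$ be an open interval on which $\Delta_{s,t}$ does not vanish. We know that $u_s,v_s\in H^q$. We assume that $u_s,v_s\in H^r_{\rm loc}(I)$ for some $r\ge q$, and prove the same for $r+\epsilon$.

Let $\kappa=(s/t)^q$. At infinity, $m(t\omega)/m(s\omega)=\kappa+\cO(\omega^{-\delta})$. By pseudolocality,
\begin{equation}\label{ratio}
u_t-\kappa u_s,\ v_t-\kappa v_s\in H^{r+\epsilon}_{\rm loc}(I).
\end{equation}
Let $\chi\in C_c^\infty(I)$ be real and set $X_s=T_{\chi\overline{u_s}}(\chi u_s)-T_{\chi\overline{v_s}}(\chi v_s)$. Since $|\chi u_s|^2=|\chi v_s|^2$, we have $X_s+\overline{X_s}\in H^{r+\epsilon}$.

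The Fourier transforms of $\chi u_s$ and $\chi v_s$ decay rapidly at $-\infty$. So the negative frequency part of $X_s$ and the positive frequency part of $\overline{X_s}$ lie in all Sobolev spaces. It follows that $X_s\in H^{r+\epsilon}$. Likewise, $X_t\in H^{r+\epsilon}$. With \eqref{ratio}, this gives
\[
T_{\chi M}\begin{pmatrix}\chi u_s\\\chi v_s\end{pmatrix}\in H^{r+\epsilon},\qquad
M=\begin{pmatrix}\overline{u_s}&-\overline{v_s}\\\overline{u_t}&-\overline{v_t}\end{pmatrix}.
\]
As $\det M=-\overline{\Delta_{s,t}}$, the matrix $\chi M^{-1}$ is in $C^\epsilon$. Applying $T_{\chi M^{-1}}$, we get $\chi^3u_s,\chi^3v_s\in H^{r+\epsilon}$.

By induction, $u_s$ and $v_s$ are smooth on $I$. Since $1/m(s\omega)=\cO(\omega^q)$ at infinity, (F1) shows that $f$ and $g$ are smooth on $I$ too.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:sigma}]
Suppose that distinct points $x_n\in\Sigma$ converge to $x_*\in\R$. We may choose the corresponding $y_n$ in $[1;\lambda]$ and assume that $y_n\to y_*$. The functions
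\[
d_{k,l}(x,y)=F(z_k)G(z_l)-F(z_l)G(z_k),\qquad z_k=z_k(x,y),
\]
vanish at all the $(x_n,y_n)$. Each of them is holomorphic near $(x_*,y_*)$ in $\C^2$.

The function $d_{0,1}$ is not identically zero, because $(z_0,z_1)$ are coordinates on $\C^2$ and $F,G$ are independent. Near $(x_*,y_*)$, its zero set is thus a finite union of branches. One of them contains infinitely many $(x_n,y_n)$. Let $\tau\mapsto(x(\tau),y(\tau))$ be its Puiseux parametrization, on a disk centered at $0$ on which $\Re(\overline\ell y(\tau))>0$.

The function $x(\tau)$ is not constant and $x(0)$ is real. So there is $\tau_1$ such that $\Im x(\tau)>0$ on the segment $]0;\tau_1]$. On $[0;\tau_1]$, all the points $z_k(x(\tau),y(\tau))$ lie in $\HH$. Each $d_{k,l}(x(\tau),y(\tau))$ is therefore holomorphic near this segment. It vanishes on a sequence tending to $0$, so it vanishes at $\tau_1$.

Hence a non-trivial combination of $F$ and $G$ vanishes at all the $z_k(x(\tau_1),y(\tau_1))$. When $k\to-\infty$, these distinct points converge to $x(\tau_1)\in\HH$. The combination is then identically zero, a contradiction.
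\end{proof}

\section{Lemma of the proof of theorem \ref{thm:morse}}\label{app:B}

\begin{proof}[Proof of lemma \ref{lem:ode}]
We shrink the interval until the dimension of the span of $F,G,\overline F,\overline G$ is minimal. Independent elements of this span then remain independent on all subintervals, so their Wronskian is not identically zero. Recall that $F$ and $G$ are independent on every interval.

Set $M=3\gamma-1$. Unless (ii) holds, we will find functions $e_1,\dots,e_d$, whose span contains $F$ and $G$, and signs $\epsilon_i$, such that the formal series $w_i=\sum_n(\epsilon_it)^ne_i^{(n\gamma)}/n!$ satisfy
\begin{equation}\label{ode}
\partial_x^Mw=R(w,\partial_xw,\dots,\partial_x^{M-1}w).
\end{equation}
Here $R$ is a rational map whose denominators, at $t=0$, do not vanish on some subinterval. We will use that \eqref{alg} also holds for the formal series $K_t=\exp\big(t(\partial_x^\gamma+(-\partial_{x'})^\gamma)\big)K$. Below, dots stand for monomials whose degrees in $X$ and in $Y$ are both smaller than $M$.

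\textbf{Odd $\gamma$.} Take $(e_i)=(F,G,\overline F,\overline G)$ and $(\epsilon_i)=(1,1,-1,-1)$. Then $K_t=w_1\otimes w_3-w_2\otimes w_4$. The polynomials $L_\pm=(X+Y)^\gamma\pm(X^\gamma-Y^\gamma)$ are in $\mathcal A$, and
\[
L_+\,(X+Y)^{2\gamma-1}=2X^M+\dots,\qquad L_+^2L_-=4\gamma X^MY+\dots
\]
So, for $k=0,1$, $w_1^{(M)}w_3^{(k)}-w_2^{(M)}w_4^{(k)}$ is a polynomial in the derivatives of order smaller than $M$. At $t=0$, the determinant of this system is, up to sign, the Wronskian of $\overline F,\overline G$. We can thus solve for $w_1^{(M)}$ and $w_2^{(M)}$. Exchanging $X$ and $Y$ gives $w_3^{(M)}$ and $w_4^{(M)}$.

\textbf{Even $\gamma$.} The elements of $\mathcal A$ are symmetric, so we may replace $K$ by $K(x,x')+K(x',x)$. We write this symmetric tensor as $\sum_{i\le d}e_i\otimes e_i$, with independent $e_i$ in the span of $F,G,\overline F,\overline G$.

If $d=0$, then $F\cdot\overline F=G\cdot\overline G$ in the symmetric algebra of this span. By unique factorization, $G$ is proportional to $\overline F$. As $|F|=|G|$, (ii) holds.

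Otherwise $d\ge3$, because the relation $\sum_ie_i^2=0$ would make one or two functions dependent on a subinterval. If the span has dimension $4$, then $d=4$. So the $e_i$ always form a basis of the span. Take $\epsilon_i=1$ and $L=(X+Y)^\gamma-X^\gamma-Y^\gamma\in\mathcal A$. For $0\le k<d$,
\[
L^k(X+Y)^{M-k(\gamma-1)}=\gamma^k(X^MY^k+X^kY^M)+\dots
\]
So each $\sum_iw_i^{(M)}w_i^{(k)}$ is a polynomial in the derivatives of order smaller than $M$. At $t=0$, the determinant is the Wronskian of the $e_i$. This gives \eqref{ode}.

\textbf{Convergence.} Let $J=(\partial_x^kw_i)_{k<M,\,i\le d}$. We have $\partial_tw_i=\epsilon_i\partial_x^\gamma w_i$. Together with \eqref{ode} and its derivatives in $x$, this gives an ordinary differential equation $\partial_tJ=\tilde R(J)$, where $\tilde R$ is holomorphic near $J(0,x)$. Its formal solution is unique. By Cauchy's existence theorem, it converges for small $t$, uniformly for $x$ in a compact subinterval. Thus $|e_i^{(n\gamma+k)}|\le C^{n+1}n!$ for $0\le k<\gamma$. Since $(n!)^\gamma\le(n\gamma)!$, (i) follows.
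\end{proof}

\end{document}
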